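# Logarithmic Suppression of Large-Scale Curvature Fluctuations in Massless Preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive non-perturbative bounds on the long wavelength curvature perturbation produced by massless preheating. In the separate universe approach, $\delta N$ obeys an exact sum rule with a positive integrand, even when sub-horizon modes are kept. If the quartic potential has no flat direction, scale invariant seeds of size $\epsilon$ leave a final power spectrum of order at most $\ln^{-4}(1/\epsilon)/\ln(k_c/k)$, with an explicit coefficient. For homogeneous separate universes, with or without a flat direction, we obtain the scaling law of the curvature after back reaction and matching upper and lower bounds on its spectrum. The suppression of large scales at that stage is logarithmic, and the spectrum is not white noise. No statistical property of the chaotic motion is assumed.

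## I. Introduction

After inflation, the oscillating inflaton can amplify other fields by parametric resonance [1]. In massless preheating the resonance can include the longest wavelengths [2], so it may change the curvature perturbation on observable scales [3]. The growth ends through non-linear effects, which must therefore be controlled to know the outcome.

The separate universe approach [4] retains these effects. Tanaka and Bassett [5] found with it that the expansion depends chaotically on the initial value of the resonant field. Nambu and Araki [6] followed the power spectra in one-dimensional simulations. They concluded that the spectra become white noise and that large scales are suppressed.

Later work modified this picture. Suyama and Yokoyama [7] found numerically that the randomization is incomplete. Chambers and Rajantie [8] included sub-horizon modes by making each separate universe a lattice. With this method Bond, Frolov, Huang and Kofman [9] found positive spikes in $\delta N$ at the level $10^{-5}$, spaced periodically in the logarithm of the initial field. Large-scale spectra have since been computed from fitted or simulated $\delta N$ [10–12]. The existing analytic estimates assume instantaneous equilibration [8] or trial forms for the fields [13]. To our knowledge, no bound valid through the non-linear stage has been derived.

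In this paper we derive such bounds from an exactly monotonic quantity. For potentials without a flat direction, we prove the suppression of the final spectrum, with sub-horizon modes included and an explicit constant (Theorems 1 and 3). For homogeneous separate universes, including the model of Ref. [6], we determine the size of the curvature and its spectrum at any fixed number of oscillations after back reaction (Theorems 2 and 4). With a flat direction, our upper bound for infinite times needs an extra hypothesis, stated below.

Section II gives the equations. Section III treats the curvature of one separate universe, Sec. IV treats the spectra, and Sec. V discusses the results and their limits. The reduced Planck mass is set to one.

## II. Equations of the separate universe

We consider $q=(\phi,\chi)$ with

$$V=\frac{\lambda}{4}\phi^4+\frac{g^2}{2}\phi^2\chi^2+\frac{\lambda_\chi}{4}\chi^4,\qquad \lambda,g^2>0,\quad\lambda_\chi\ge0 .\tag{1}$$

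Let $\lambda_-=4\min_{|q|=1}V$. It equals $\min(\lambda,\lambda_\chi)$ when $g^2\ge\min(\lambda,\lambda_\chi)$. The model of Refs. [6,9] has $\lambda_\chi=0$, so the $\chi$ axis is flat and $\lambda_-=0$.

Each point of the coarse-grained universe carries a flat Friedmann universe, called a patch, with scale factor $a=e^\alpha$. As in Refs. [8,9], a patch is a fixed finite periodic lattice. It has an average $\langle\cdot\rangle$ and a symmetric Laplacian $\Delta\le0$ that annihilates constants. A lattice with one site gives the homogeneous equations of Ref. [6]. The equations are

$$\ddot q+3H\dot q-a^{-2}\Delta q+\nabla V=0,\qquad 3H^2=\tfrac12K+\tfrac12G+U,\tag{2}$$

where $K=\langle|\dot q|^2\rangle$, $G=-a^{-2}\langle q\cdot\Delta q\rangle$ and $U=\langle V\rangle$. They imply

$$\dot H=-\tfrac12K-\tfrac16G,\qquad 0\le-\dot H/H^2\le3 .\tag{3}$$

Expanding solutions therefore exist for all $t>0$, with $H>0$ and $\alpha\to\infty$.

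The reference patch, labelled r, is homogeneous with $\chi=0$. We write $\delta$ for the difference from it on a given slice, and use the non-linear curvature variable of a radiation fluid [14],

$$\zeta=\delta\left(\alpha+\tfrac12\ln H\right).\tag{4}$$

On slices of uniform $H$ this is $\delta N$, and its gradient is the variable $\mathcal R_i$ of Ref. [6].

## III. Evolution of the curvature in preheating

### A. Sum rule

Define

$$I=\langle|q|^2\rangle,\qquad S=\langle q\cdot\dot q\rangle,\qquad u=\frac SH=\frac12\frac{dI}{d\alpha}.\tag{5}$$

Since $q\cdot\nabla V=4V$, Eqs. (2) and (3) give

$$\dot S+3HS=K-G-4U=-6\dot H-12H^2 .\tag{6}$$

The homogeneous form of this virial relation was used in Ref. [7] to interpret the simulations. The new observation is that it has an integrating factor. Put

$$W=a^2e^{I/12}\left(H+\frac S6\right).\tag{7}$$

Then

$$\dot W=a^2e^{I/12}\left[\frac{S^2}{36}+\frac16\left(\dot S+3HS+6\dot H+12H^2\right)\right]=a^2e^{I/12}\frac{S^2}{36}.$$

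Thus $W$ never decreases. The Cauchy–Schwarz inequality and $K\le6H^2$ give $|u|\le\sqrt{6I}$. Hence $W>0$ once $I<6$, and $W$ then stays positive. From that time on,

$$\frac{d\ln W}{d\alpha}=\frac{u^2}{6(6+u)}\ge0 .\tag{8}$$

The curvature splits exactly into a secular part and an oscillating part:

$$\zeta=\zeta_s+\zeta_o,\qquad \zeta_s=\frac12\,\delta\ln W,\qquad \zeta_o=-\delta\left[\frac12\ln\Big(1+\frac u6\Big)+\frac I{24}\right].\tag{9}$$

Equations (8) and (9) are the sum rule. We define the final curvature as $\zeta_\infty=\frac12\ln(W_\infty/W_{\rm r,\infty})$, where the subscript $\infty$ denotes the limit $t\to\infty$. It is the limit of $\delta N$ whenever $I\to0$.

### B. Bound on the late contribution

Let $A=(12H^2/\lambda)^{1/4}$, the amplitude the inflaton alone would have at the given density. Suppose that after a time $t_1$

$$I\le MA^2\tag{10}$$

for a constant $M$, and that $A_1=A(t_1)$ is small. If $\lambda_->0$, this holds automatically with $M=\sqrt{\lambda/\lambda_-}$, because $\lambda_-I^2/4\le U\le3H^2$. The error terms in this subsection depend only on $M$.

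We have $u=O(A)$, so $d\ln W/d\alpha=O(A_1^2)$ and $H=We^{-2\alpha}[1+O(A_1)]$. Hence $A^2\propto H$ decays at least as fast as $e^{-\alpha}$. The total change of $\ln W$ is then $O(A_1^2)$, which gives

$$A^2=A_1^2e^{-2(\alpha-\alpha_1)}[1+O(A_1)],\tag{11}$$

$$\Sigma\equiv\frac12\ln\frac{W_\infty}{W(t_1)}=\frac1{72}\int_{\alpha_1}^\infty u^2\,d\alpha+O(A_1^3).\tag{12}$$

We bound the integral by adding total derivatives, as in the auxiliary function method for time averages [15]. With $\gamma=G/H^2$ and $\nu=U/H^2$, Eq. (6) and the Cauchy–Schwarz inequality give

$$\frac{du}{d\alpha}=6-2\gamma-6\nu+O(A),\qquad u^2\le I(6-\gamma-2\nu).\tag{13}$$

Using $2\gamma+6\nu\le3(\gamma+2\nu)$, we find

$$\frac{d(Iu)}{d\alpha}=2u^2+I(6-2\gamma-6\nu)+O(A^3)\ge5u^2-12I+O(A^3).$$

Integration yields

$$\Sigma\le\frac1{30}\int_{\alpha_1}^\infty I\,d\alpha+O(A_1^3),\tag{14}$$

with equality for a single homogeneous field. By (10) and (11),

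$$0\le\Sigma\le\frac{\Theta}{60}A_1^2+O(A_1^3),\tag{15}$$

where $\Theta=M$.

For $\lambda_->0$ we can take the smaller value $\Theta=\sqrt{\lambda/3\lambda_-}$. With this value $\nu\ge I^2/(\Theta A^2)^2$, so by (13)

$$\frac{2I}{\Theta A^2}\le1+\nu\le2-\frac16\frac{du}{d\alpha}+O(A).$$

Integration by parts and (3) give $\int A^2(du/d\alpha)\,d\alpha=O(A_1^3)$. Therefore $\int I\,d\alpha\le\Theta A_1^2/2+O(A_1^3)$, and (15) follows.

Without (10), we still have $d\sqrt I/d\alpha\le\sqrt6$. As long as $r=\sqrt{I(t_1)}+\sqrt6(\alpha-\alpha_1)$ is small, Eq. (8) gives

$$0\le\frac12\ln\frac W{W(t_1)}\le\frac{r^3}{36\sqrt6}\,[1+O(r)].\tag{16}$$

For $\lambda_\chi=0$, the solution $\phi=0$, $\chi=\sqrt6(\alpha-\alpha_1)$ attains this bound and has $W\to\infty$. So (15) cannot hold for all solutions when there is a flat direction.

### C. Final curvature

Let a prime denote the derivative with respect to conformal time $\eta$. Put $f=aq=(\tilde\phi,\tilde\chi)$, $b=1/a$ and $v=a'$. The state $X=(f,f',b,v)$ obeys the autonomous polynomial system

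$$\begin{gathered}f''=\Delta f-\nabla V(f)+bv'f,\qquad b'=-vb^2,\\ v'=\frac b6\left\langle-|f'-vbf|^2-f\cdot\Delta f+4V(f)\right\rangle .\end{gathered}\tag{17}$$

At $b=0$ it reduces to the field equation in flat space.

In the reference patch $H\to0$ by LaSalle's invariance principle, and (10) holds with $M=1$. Thus $v=a^2H$ tends to a positive constant. The constraint

$$3v^2=\tfrac12(\tilde\phi'-vb\tilde\phi)^2+\tfrac\lambda4\tilde\phi^4$$

then shows that $X_{\rm r}$ approaches a closed orbit $\Gamma$ at $b=0$.

We rescale $t$ and $a$ so that $\lambda=1$ and this orbit has unit amplitude. The orbit is $\tilde\phi=\mathrm{cn}\,\eta$, with modulus $1/\sqrt2$ and period $T=7.416$ [2]. The mean of $\mathrm{cn}^2$ is $F_0\approx0.457$. Equality in (14) gives

$$v_{\rm r}\to\frac1{\sqrt{12}},\qquad A_{\rm r}^2\simeq\frac{12}{\eta^2},\qquad \Sigma_{\rm r}\simeq\frac{F_0}{60}A_1^2\simeq\frac{F_0}{5\eta_1^2}.\tag{18}$$

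Here $\simeq$ means that the ratio tends to one.

Linearizing (17) about $\Gamma$ gives $\delta b'=0$, $\delta v'\propto\delta b$, and the Lamé equations

$$y''+(p^2+3\,\mathrm{cn}^2\eta)\,y=0,\qquad y''+\Big(p^2+\frac{g^2}{\lambda}\mathrm{cn}^2\eta\Big)y=0,\tag{19}$$

where $p^2$ runs over the eigenvalues of $-\Delta$. Let $\mu$ be their largest Floquet exponent, assumed positive. For $g^2=2\lambda$, $\mu\approx0.24$ [2].

For any $\theta>0$ there is a $\tau$ such that the derivative of the time-$\tau$ map has norm less than $e^{(\mu+\theta)\tau}$ on $\Gamma$. By continuity the same holds near $\Gamma$. Consequently, solutions near $\Gamma$ separate no faster than $C_\theta e^{(\mu+\theta)\eta}$ while their distance is small.

Suppose that $|X-X_{\rm r}|\le\epsilon$ initially. At $\eta_1=(1-\theta)\ln(1/\epsilon)/(\mu+\theta)$, the distance is $O(\epsilon^\theta)$. Since $W=ve^{I/12}(1+u/6)$ is smooth in $X$, we have $\delta\ln W=O(\epsilon^\theta)$ at that time, and also $A_1^2\simeq12/\eta_1^2$. Therefore

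$$\zeta_\infty=\Sigma-\Sigma_{\rm r}+O(\epsilon^\theta).$$

We insert (15) and (18), and let $\epsilon\to0$ and then $\theta\to0$.

**Theorem 1.** *Let $\lambda_->0$, $\Theta=\sqrt{\lambda/3\lambda_-}$ and $\eta_*=\mu^{-1}\ln(1/\epsilon)$. As $\epsilon\to0$, uniformly over all lattice data within $\epsilon$ of the reference data,*

$$-\frac{F_0}{5}-o(1)\le\eta_*^2\,\zeta_\infty\le\frac{\Theta-F_0}{5}+o(1).\tag{20}$$

*For $\lambda_\chi=0$ the lower bound holds unconditionally. The upper bound then holds with $\Theta=M$ for solutions that obey (10) at all times.*

A flat direction can therefore produce large excursions of one sign only. This is the sign of the large spikes in Ref. [9].

### D. Scaling law after the back reaction

We now take homogeneous patches, any $\lambda_\chi\ge0$, and the initial data of Ref. [6]:

$$H=h_0,\quad\phi=\phi_0\neq0,\quad\chi=\chi_0,\quad\dot\chi=0,\quad\dot\phi=(6h_0^2-2V)^{1/2}.\tag{21}$$

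Here $a$ is uniform, $3h_0^2>V(\phi_0,0)$, and $\chi_0=\sigma z$ with $|z|\le z_c$. The number $z_c>0$ is arbitrary but fixed.

Split $X$ into $Z=(\tilde\chi,\tilde\chi')$ and the remaining variables $Y$. Let $Z_1$ solve the linearized equation for $Z$ with $\chi_0=1$, and put $w=|Z_1|$. We assume that the resonance is excited, meaning that $\mu>0$ and $w$ is unbounded. The first condition holds, for example, when $1<g^2/\lambda<3$ [2]. The second excludes only data lying exactly along the decaying mode.

*Weakly non-linear stage.* With the phase of $\tilde\phi_{\rm r}$ as time, the linearized equation for $Z$ is a Lamé equation plus a term tending to zero. An exponential dichotomy persists under sufficiently small perturbations, with arbitrarily small changes in its exponents [16]. Hence $\ln w\simeq\mu\eta$, and for $\eta_1\le\eta_2$

$$w(\eta_1)\le Ce^{-\mu(\eta_2-\eta_1)/2}\,w(\eta_2).\tag{22}$$

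The propagator of $Z$ from $\eta_1$ to $\eta_2$ has norm at most $Cw(\eta_2)/w(\eta_1)$. The homogeneous $\phi$ mode has Floquet exponent zero, since $\mathrm{cn}'$ solves its equation. By the argument of Sec. III C, the propagator of $Y$ thus has norm at most $Ce^{\mu(\eta_2-\eta_1)/2}$.

Put $D=Y-Y_{\rm r}$, which is initially $O(\chi_0^2)$. By the symmetry $\chi\to-\chi$, the non-linear terms are $O(|D|^2+|Z|^2)$ in the equation for $D$, and $O(|D||Z|+|Z|^3)$ in that for $Z$. Suppose that $|D|,|Z|\le2|\chi_0|w$ up to some time. Duhamel's formula and (22) then give, in turn,

$$|D|\le C\chi_0^2w^2,\qquad|Z-\chi_0Z_1|\le C|\chi_0|^3w^3 .\tag{23}$$

These bounds improve the supposition while $|\chi_0|w$ is below a small constant. They therefore hold throughout that range.

*Limit of small seeds.* Let $\eta_\sigma\simeq\mu^{-1}\ln(1/\sigma)$ be the first time at which $\sigma w=1$, and put $s=\eta-\eta_\sigma$. Every sequence $\sigma\to0$ has a subsequence along which

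$$\tilde\phi_{\rm r}\to\mathrm{cn}(s+s_0),\qquad\sigma Z_1\to(y_+,y_+').$$

By (22), $y_+$ is a growing Floquet solution. By (23), every limit point of $f$ solves $\psi''+\nabla V(\psi)=0$ and satisfies

$$\psi_z(s)=\Big(\mathrm{cn}(s+s_0)+O(e^{2\mu s}),\ \ zy_+(s)+O(e^{3\mu s})\Big),\qquad s\to-\infty,\tag{24}$$

with the same estimates for derivatives.

Such a solution is unique. Two of them differ by $O(e^{2\mu s})$ in the far past, and their difference grows at a rate of at most $\mu+\theta<2\mu$. Thus $f\to\psi_z$. Continuous dependence on the data extends this convergence to every fixed $s$, with bounds uniform in $z$.

*The curvature.* In the new variables, Eq. (8) reads

$$(\ln W)'=b^3\left[\frac{(f\cdot f')^2}{36v}+O(b)\right],$$

and the bracket is smooth in $X$ and even in $Z$. For $s$ bounded above, Eqs. (22) and (23) bound its perturbation by $C\min(1,e^{\mu s})$. The same bound holds for $\delta a=\int\delta v\,d\eta$, so the relative perturbation of $b^3$ is smaller by a factor $1/\eta$. The contribution of any fixed initial time interval is $O(\sigma^2)$.

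Dominated convergence now applies, with $b\simeq\sqrt{12}/\eta$ and $v\to1/\sqrt{12}$. For $\zeta_o$ we use $\eta u\to12\,\psi_z\cdot\psi_z'$. Finally, $\delta t=\int\delta a\,d\eta=O(1)$, so slices of equal $t$ and of equal $\eta$ differ by $O(1/\eta)$ in $\eta$. This does not change the limits.

**Theorem 2.** *For the data (21) with the resonance excited, on synchronous slices and along the subsequence above, for every fixed $s$,*

$$\begin{aligned}\eta_\sigma^3\,\zeta_s&\to2\int_{-\infty}^s\left[(\psi_z\cdot\psi_z')^2-(\psi_0\cdot\psi_0')^2\right]ds',\\ \eta_\sigma\,\zeta_o&\to-\left(\psi_z\cdot\psi_z'-\psi_0\cdot\psi_0'\right).\end{aligned}\tag{25}$$

*The left sides are bounded uniformly in small $\sigma$, in $|z|\le z_c$, and in $s$ on bounded intervals.*

Uniqueness also gives $\psi_z(s+T)=\psi_{ze^{\mu T}}(s)$. This is the periodicity in $\ln\chi_0$ that Ref. [9] inferred from a billiard picture. Equation (25) adds that the secular amplitude scales as $\ln^{-3}(1/\sigma)$.

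## IV. Power spectra

### A. Local functions of a Gaussian seed

Let $z(\mathbf x)$ be an isotropic Gaussian field of zero mean and unit variance. We take it to be scale invariant, with spectral density $P(\mathbf p)=1/(4\pi Lp^3)$ for $k_0<p<k_c$, where $L=\ln(k_c/k_0)$.

For a square integrable function $F(z)$, put $c_m=\mathbb E[\mathrm{He}_m(z)F(z)]$, where $\mathrm{He}_m$ are the Hermite polynomials. The standard expansion, used for preheating in Refs. [10,11], is

$$\mathcal P_F(k)=\sum_{m\ge1}\frac{c_m^2}{m!}\,\Pi_m(k),\qquad\sum_{m\ge1}\frac{c_m^2}{m!}=\operatorname{Var}F,\tag{26}$$

where $\Pi_m=4\pi k^3P^{*m}(k)$ and $P^{*m}$ is the $m$-fold convolution. Chaotic motion may move the weight to large $m$, so we need a bound uniform in $m$.

By symmetry among the $m$ factors,

$$\mathbf k\,P^{*m}=m\,(\mathbf pP)*P^{*(m-1)}.$$

The vector field $\mathbf pP$ is the Coulomb field of charges $+1/L$ and $-1/L$, spread over the spheres of radii $k_0$ and $k_c$. Gauss's law therefore gives

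$$\Pi_m(k)=\frac mL\Big[\Pr\big(|\mathbf Q+k_0\mathbf n|<k\big)-\Pr\big(|\mathbf Q+k_c\mathbf n|<k\big)\Big].\tag{27}$$

Here $\mathbf Q$ is a sum of $m-1$ independent vectors with density $P$, and $\mathbf n$ is an independent isotropic unit vector.

For the upper bound we drop the second term. With $\mathbf h$ a standard Gaussian vector in three dimensions and any $R>0$,

$$\mathbf 1_{|\mathbf y|<k}\le e^{1/(2R^2)}\,\mathbb E\,e^{i\mathbf h\cdot\mathbf y/(Rk)}.$$

Let $\varrho(r)=L^{-1}\int_{k_0}^{k_c}\operatorname{sinc}(pr)\,dp/p$ be the correlation function of $z$. Since $mx^{m-1}\le1/(1-x)$ for $0\le x<1$,

$$\Pi_m(k)\le e^{1/(2R^2)}\,\mathbb E\,\frac1{L\left(1-|\varrho(h/Rk)|\right)},\qquad h=|\mathbf h|.$$

For $k_0<k<k_c$ and $\ell=\ln(k_c/k)$, the denominator is at least

$$\int_0^\ell\left(1-|\operatorname{sinc}(e^xh/R)|\right)dx .$$

Divided by $\ell$, this integral tends to one as $\ell\to\infty$, and it is at least a constant times $\min(1,h^2/R^2)$. Because $\mathbb E\,h^{-2}$ is finite, dominated convergence applies. Letting $R\to\infty$ afterwards, we obtain

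$$\mathcal P_F(k)\le\frac{1+o(1)}{\ln(k_c/k)}\operatorname{Var}F\qquad(k_c/k\to\infty),\tag{28}$$

uniformly in $F$ and $k_0$. The constant is optimal, as $F=z$ and $k\to k_0$ show. With a larger universal constant, the bound holds for all $k_0<k<k_c$.

For the lower bounds we keep one term of (26). When $m=2$ and $4k_0<k<k_c/2$, the first probability in (27) is at least $L^{-1}\ln(k/2k_0)$, and the second is at most $L^{-1}\ln2$. In that range,

$$\mathcal P_F(k)\ge\frac{c_1^2}{L},\qquad\mathcal P_F(k)\ge\frac{c_2^2}{L^2}\ln\frac{k}{4k_0}.\tag{29}$$

### B. Final spectrum

Let the data of each patch depend on $z(\mathbf x)$ and on sub-horizon fluctuations. The latter are independent of $z$ and independent between patches, whose size is of order $1/k_c$. We cut the Gaussian tails so that all data lie within $\epsilon$ of the reference data.

By Theorem 1, $\zeta_\infty$ lies in an interval of length $[\Theta+o(1)]/(5\eta_*^2)$. Its variance is at most a quarter of the square of this length. We apply (28) to the conditional mean of $\zeta_\infty$ given $z$. The remainder is uncorrelated between patches and adds only $O((k/k_c)^3)\operatorname{Var}\zeta_\infty$.

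**Theorem 3.** *Let $\lambda_->0$ and $k>k_0$. As $\epsilon\to0$ and $k_c/k\to\infty$,*

$$\boxed{\ \mathcal P_{\zeta_\infty}(k)\le[1+o(1)]\,\frac{\lambda}{300\,\lambda_-}\,\frac{\mu^4}{\ln^4(1/\epsilon)\,\ln(k_c/k)}\ }\tag{30}$$

*For $\lambda_\chi=0$, if all patches obey (10) at all times, the same holds with $\lambda/(300\lambda_-)$ replaced by $M^2/100$.*

As an illustration, take $g^2=2\lambda$, $\lambda_\chi\ge\lambda$, $\epsilon=10^{-5}$ and $\ln(k_c/k)=50$. The leading term of (30) is about $1.3\times10^{-11}$, less than one percent of the observed $2.1\times10^{-9}$. The lower limit in (20) is about $-4\times10^{-5}$, the order of the signal in Ref. [9]. These numbers are indicative, since we have not estimated the $o(1)$ terms.

### C. Spectrum after the back reaction

We return to Sec. III D, with the Gaussian seed replaced by its value $\bar z$ clipped to $[-z_c,z_c]$. To use (29), we must show that the low Hermite coefficients survive the non-linear evolution.

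Write $\mathbb E_2F=\mathbb E[(z^2-1)F(\bar z)]$. Gaussian integration by parts shows that $\mathbb E_2F>0$ when $F$ is smooth and strictly increasing in $\bar z^2$. In particular, $\beta=\mathbb E_2\bar z^2>0$. Define

$$J(s)=\mathbb E_2|\psi_z|^2,\qquad B(s)=\mathbb E_2(\psi_z\cdot\psi_z')^2 .$$

By (25), the coefficients $c_2$ of $\eta_\sigma\zeta$ and $\eta_\sigma^3\zeta_s$ tend to $-J'/2$ and $2\int_{-\infty}^sB$, respectively. These limits are real analytic in $s$, because the flat equation is polynomial and $z$ ranges over a bounded set.

As $s\to-\infty$, Eq. (24) gives

$$J,\ J',\ J''=O(e^{2\mu s}),\qquad B=(\psi_0\cdot\psi_0')J'+O(e^{4\mu s}).$$

At a zero $s_n$ of $\mathrm{cn}(s+s_0)$, it also gives

$$J(s_n)=\beta\,y_+(s_n)^2+O(e^{4\mu s_n}).$$

Here $y_+(s_n)\ne0$. Otherwise $y_+$ would be odd about $s_n$, since the Lamé coefficient is even about that point. This is impossible for a solution that decays in one direction and grows in the other. Thus $J(s_n)$ is of exact order $e^{2\mu s_n}$, and $J'\not\equiv0$.

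Suppose that $B\equiv0$. The zeros of $\psi_0\cdot\psi_0'$ are simple, so $J'=O(e^{3\mu s})$ at distances greater than $e^{\mu s}$ from them. The bound on $J''$ extends this estimate to the remaining points. Then $J=O(e^{3\mu s})$, a contradiction. Hence $B\not\equiv0$.

Likewise, the coefficient $c_1$ of $\tilde\chi$ has an analytic limit, which behaves as $\mathbb E[z\bar z]\,y_++O(e^{3\mu s})$ and so does not vanish identically.

All three limits thus have only isolated zeros. Every interval of $s$, however late, contains a point at which none vanishes. Since every sequence $\sigma\to0$ has a subsequence with such limits, the resulting lower bounds hold for all small $\sigma$. We combine them with (28) and (29).

**Theorem 4.** *In the setting of Theorem 2, fix any bounded open interval of $s$. There are constants $c,C>0$, independent of $\sigma$, $k_0$ and $k_c$, such that for small $\sigma$ and $4k_0<k<k_c/2$,*

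$$\begin{gathered}\frac cL\le\mathcal P_{\tilde\chi}\le\frac C{\ln(k_c/k)},\\[2pt] \frac{c\ln(k/4k_0)}{L^2}\le\ \eta_\sigma^2\,\mathcal P_\zeta,\ \ \eta_\sigma^6\,\mathcal P_{\zeta_s}\ \le\frac C{\ln(k_c/k)} .\end{gathered}\tag{31}$$

*The upper bounds hold throughout the interval. The lower bounds hold at some time in it, the same for all $k$.*

For $k$ near $\sqrt{k_0k_c}$ and large $L$, the two sides agree up to a constant factor. The orders in both $\ln(1/\sigma)$ and $L$ are therefore exact.

A weaker statement holds for all times. For fixed $\sigma$, the coefficients $c_1$ of $\chi$ and $c_2$ of $\zeta$ are analytic in $t$. Initially $c_1\ne0$. Also $\dot H=V-3H^2$, so initially $\dot c_2=\mathbb E_2V/(2h_0)>0$. Both coefficients therefore vanish only at isolated times. At every other time, (29) gives a non-zero lower bound that varies at most logarithmically with $k$, in place of the $k^3$ law of white noise.

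Table I collects the results.

| Quantity | Fixed number of oscillations after back reaction (homogeneous, any $\lambda_\chi$) | Final value (lattice, $\lambda_->0$) |
|---|---|---|
| $\mathcal P_{\tilde\chi}$ | order $L^{-1}$ | not bounded here |
| $\mathcal P_\zeta$ | order $\eta_\sigma^{-2}L^{-1}$ | at most (30) |
| $\mathcal P_{\zeta_s}$ | order $\eta_\sigma^{-6}L^{-1}$ | equal to $\mathcal P_\zeta$ |

*Table I. Spectra for scale invariant seeds. The middle column refers to $k\sim\sqrt{k_0k_c}$, in the sense of Theorem 4.*

## V. Summary and discussion

We have shown that $W$ is monotonic for the quartic potential, with or without sub-horizon modes. It turns $\delta N$ into a positive integral plus a boundary term. This removes the need to filter the oscillations of the equation of state, as was done in Refs. [9,11], because Eq. (9) subtracts the boundary term exactly.

For potentials without a flat direction, the suppression reported in Ref. [6] is now a theorem. The large-scale power reaches order $\ln^{-2}(1/\sigma)$ at back reaction and ends at order $\ln^{-4}(1/\sigma)$ or below. The decrease comes from the redshift of $\zeta_o$ and requires no randomization. For the homogeneous model, the white noise law fails except possibly at isolated times. This proves, and makes quantitative, the incomplete randomization seen in Ref. [7].

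Several questions remain open.

- For $\lambda_\chi=0$, we have no unconditional upper bound at infinite time. We have only (16), Theorems 2 and 4, and the bounds conditional on (10). Reference [9] finds that sub-horizon fluctuations close the flat direction, but we have not proved this.
- We have no lower bound on the final spectrum, so the exponent 4 in (30) may not be optimal.
- The lower bounds in Theorem 4 concern synchronous slices, and their constants may decrease as the interval moves to later times.
- All results assume the separate universe equations (2), and the $o(1)$ terms may depend on the lattice.

For a general potential, the calculation of Sec. III A gives

$$\dot W=a^2e^{I/12}\left[\frac{S^2}{36}+\frac16\langle4V-q\cdot\nabla V\rangle\right].$$

Monotonicity therefore persists for any number of fields when $q\cdot\nabla V\le4V$, which includes positive mass terms. It may allow similar bounds in other models of preheating.
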